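# A short proof of local and global well-posedness for the nonlinear Schrödinger equation with nonhomogeneous boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Li and Liu proved that the nonhomogeneous Dirichlet problem for
$$i\partial_tu+\Delta u+\lambda|u|^pu=0,\qquad (x,t)\in\mathbb R^n_+\times\mathbb R_+,$$
is locally well-posed in $H^s(\mathbb R^n_+)$ for $0\le s<\frac52$, $p\ge\lceil s\rceil-1$ and $(n-2s)p<4$. They also obtained global solutions for $s\in[1,\frac52)$ and for $s\in[0,1)$. We give a shorter proof of these three theorems. One Picard iteration covers all $s$, $p$ and $n$. It is estimated in $L^2$ and at one level of regularity above $s$, and nonlinear interpolation supplies the rest. The lifespan depends only on a low norm, so the global theorems follow directly from a priori bounds, in wider ranges of $p$ than before.

**Contents.** 1. Introduction. 2. Linear estimates. 3. Local well-posedness. 4. Global well-posedness.

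## 1. Introduction

This paper is about the initial-boundary value problem (IBVP) for the nonlinear Schrödinger (NLS) equation on the half-space $\Omega=\mathbb R^n_+$,
$$
\begin{cases}
i\partial_tu+\Delta u+\lambda|u|^pu=0,&(x,t)\in\Omega\times\mathbb R_+,\\
u(x,0)=u_0(x),&x\in\Omega,\\
u(x',0,t)=h_0(x',t),&(x',t)\in\mathbb R^{n-1}\times\mathbb R_+.
\end{cases}\tag{1.1}
$$
Here $x=(x',x_n)$, $p>0$, and $n\ge2$ unless stated otherwise. The equation is defocusing for $\lambda<0$ and focusing for $\lambda>0$. It describes wave envelopes in optics, plasmas and deep water, and a nonzero $h_0$ represents a wave fed in through the boundary.

With zero boundary data, the equation was studied on exterior domains by Brezis and Gallouet [5] and by Burq, Gérard and Tzvetkov [7]. With nonzero data on the half-line, the local theory at low regularity is due to Holmer [14]. Bona, Sun and Zhang [4] extended it to $s<\frac52$ and proved global existence for $s\ge1$. The cubic case is treated further in [9, 11].

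In higher dimensions, Ran, Sun and Zhang [20] and Audiard [2] identified the natural space of boundary data. It is the space $\mathcal H^s$ of tempered distributions $g(x',t)$ with $\widehat g\in L^1_{\rm loc}$ and
$$
\|g\|_{\mathcal H^s}^2=\int_{\mathbb R^n}(1+|\xi'|^2+|\tau|)^s\,\big|\tau+|\xi'|^2\big|^{1/2}\,|\widehat g(\xi',\tau)|^2\,d\xi'd\tau<\infty .
$$
Audiard proved local well-posedness in $H^1$, and Himonas and Yan [13] treated the cubic equation in Bourgain spaces. The whole subcritical range with $0\le s<\frac52$ was reached by Fan, Li and Liu [10]. Their proof runs a separate fixed point argument in each of several ranges of $s$ and $n$. It also needs Besov estimates in time for the nonlinearity, an additional weak $H^2$ theory for $p<1$, and recursive regularity arguments for the global results.

Our aim is to prove the theorems of [10] by a single argument. It has three parts.

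1. We subtract the solution of the linear problem. The remainder has zero boundary values, so it is given by the whole-space Duhamel formula applied to the odd extension of the nonlinearity.
2. We estimate the Picard iterates in $L^2$ and in $H^{2+\sigma}$, where $0\le\sigma<\frac12$. For the second estimate we differentiate once in time. The odd extension then needs only $\sigma$ derivatives, which it has.
3. We interpolate between these two estimates. This gives the $H^s$ bound, continuity in $t$ and $x_n$, and continuous dependence together.

The ingredients have earlier sources. Odd reflection is used on the half-line in [4, 9]. Trading two space derivatives for one time derivative is Kato's device [15]; a fractional version is in Pecher [19]. Nonlinear interpolation goes back to Tartar [23] and Bona and Scott [3], and is used in [4] to propagate regularity on the half-line. The form we need, for maps defined on a ball, is close to that of Alazard, Burq, Ifrim, Tataru and Zuily [1]. Other borrowed ideas are credited where they appear. No result of [10] is used.

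### 1.1. Statement of results

Let $u_0\in H^s(\Omega)$ and $h_0\in\mathcal H^s(\mathbb R^{n-1}\times\mathbb R_+)$. For $s<\frac12$, every such pair is called *compatible*. For $s>\frac12$, compatibility means $u_0(\cdot,0)=h_0(\cdot,0)$. For $s=\frac12$ it means, following [2], that
$$
[u_0,h_0]^2:=\int_0^\infty\big\|u_0(\cdot,y)-e^{-iy^2\Delta'}h_0(\cdot,y^2)\big\|_{L^2(\mathbb R^{n-1})}^2\,\frac{dy}y<\infty .
$$
Compatible pairs are normed by $\|u_0\|_{H^s}+\|h_0\|_{\mathcal H^s}$, with $[u_0,h_0]$ added when $s=\frac12$.

A pair $(\gamma,\rho)\in[2,\infty]^2$ is *admissible* if $\frac2\gamma+\frac n\rho=\frac n2$ and $(\gamma,\rho,n)\ne(2,\infty,2)$.

**Definition 1.1.** A *solution* of (1.1) on $[0,T)$ is a function
$$
u\in C([0,T);H^s(\Omega))\cap C\big(\overline{\mathbb R_+};\mathcal H^s_{\rm loc}(\mathbb R^{n-1}\times(0,T))\big)
$$
with $|u|^pu\in L^1_{\rm loc}$ that satisfies the equation in distributions and takes the values $u_0$ at $t=0$ and $h_0$ at $x_n=0$.

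**Theorem 1.2 (Local well-posedness).** *Let $0\le s<\frac52$, $p\ge\lceil s\rceil-1$ and $(n-2s)p<4$. For compatible data, (1.1) has a maximal solution $u$ on an interval $[0,T_{\max})$, with the following properties.*

*(i) It is unique if $(n-2s)p\le2+2s$, with strict inequality when $n=2$. This condition always holds for $s\ge1$. In every case, $u$ is the only solution in $L^q_{\rm loc}([0,T_{\max});L^r)$, where $(q,r)$ is the admissible pair in (3.1).*

*(ii) If $T_{\max}<\infty$, then $\|u(t)\|_{H^s}\to\infty$ as $t\to T_{\max}$.*

*(iii) $u\in L^\gamma_{\rm loc}([0,T_{\max});W^{s,\rho})$ for every admissible $(\gamma,\rho)$.*

*(iv) Let $T'<T_{\max}$. Nearby data have solutions on $[0,T']$, and the solution map is continuous into $C([0,T'];H^s)$ and into the spaces of (iii). If $p\ge\lceil s\rceil$ or $p\in2\mathbb Z$, it is also continuous into $C_b(\overline{\mathbb R_+};\mathcal H^s(\mathbb R^{n-1}\times(0,T')))$.*

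**Remark 1.3.** This contains [10, Theorem 1.3], where continuity is asserted only for $p\ge\lceil s\rceil$ or $p\in2\mathbb Z$. The topology on the data at $s=\frac12$ is not specified there. Remark 3.6 shows that continuity fails if the term $[u_0,h_0]$ is omitted.

**Theorem 1.4 (Global well-posedness for $s\in[1,\frac52)$).** *Let $1\le s<\frac52$ and $p\ge\lceil s\rceil-1$. Assume that either $\lambda<0$ and $(n-2)p<4$, or $\lambda>0$ and $p\le\frac4{n+1}$. Let the data be compatible, with $h_0\in H^1(\mathbb R^{n-1}\times(0,T))$ for all $T$, which is automatic when $s\ge2$. Then (1.1) has a unique global solution.*

**Theorem 1.5 (Global well-posedness for $s\in[0,1)$).** *Let $n\ge1$, $0\le s<1$, $p\le\min\{1,\frac{2(1+s)}n\}$ and $(n,s,p)\ne(2,0,1)$. For compatible data, (1.1) has a unique global solution.*

**Remark 1.6.** These results contain Theorems 1.5 and 1.7 of [10]. For $n=1$, note that $H^{(2s+1)/4}(\mathbb R_+)\subset\mathcal H^s(\mathbb R_+)$. Two restrictions in [10] are removed. The first is $p<\frac8{3(n-2)}$ for $1<s<2$. The second, for $0<s<1$, is $p<\frac2{n-2}$ when $n<6$ and $p\le\frac{6-4s}{3(n-2)}$ when $n\ge6$.

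Section 2 contains the linear estimates. Theorem 1.2 is proved in Section 3, and Theorems 1.4 and 1.5 in Section 4.

### 1.2. Notation

We set $F(u)=-\lambda|u|^pu$, so the equation reads $iu_t+\Delta u=F(u)$. The real differential of $F$ is $F'$. The odd extension of $f$ in $x_n$ is $f^o$.

Spatial norms are taken on $\Omega$ unless $\mathbb R^n$ is displayed. The space $W^{\kappa,\rho}$ is the Bessel potential space. Spaces on subsets are defined by restriction, and "loc" refers only to the right end of the time interval. We fix an extension operator $E$ from $\Omega$ to $\mathbb R^n$ that is bounded on $W^{\kappa,\rho}$ for all $0\le\kappa\le3$ and $1<\rho<\infty$.

We use three standard facts [18, 22, 24], in which $1<\rho<\infty$.

- **(F1)** Odd extension is bounded on $W^{\kappa,\rho}$ for $0\le\kappa<1/\rho$. If $w\in H^\kappa(\mathbb R^n)$ is odd and $\kappa\in[0,\frac52)\setminus\{\frac12,\frac32\}$, then $\|w\|_{H^\kappa(\mathbb R^n)}\lesssim\|w\|_{H^\kappa}$.
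- **(F2)** If $w\in L^\rho(\mathbb R^n)$ is odd and $\Delta w=f^o$, then $\|w\|_{W^{\kappa+2,\rho}}\lesssim\|f\|_{W^{\kappa,\rho}}+\|w\|_{L^\rho}$ for $\kappa\ge0$. This is elliptic regularity for the Dirichlet problem.
- **(F3)** If $\rho\ge2$ and $0<s<\ell$, then $(L^\rho,W^{\ell,\rho})_{s/\ell,2}=B^s_{\rho,2}\subset W^{s,\rho}$.

## 2. Linear estimates

In this section $n\ge1$. Fix $I=[0,T]$, a number $\sigma\in[0,\frac12)$, and $\ell=2+\sigma$. Fix also admissible pairs $(q,r)$ and $(q_*,r_*)$ with $q>2$ and $r,r_*<\infty$. Put
$$
S^\kappa=L^\infty(I;H^\kappa)\cap L^q(I;W^{\kappa,r})\cap L^{q_*}(I;W^{\kappa,r_*}),\qquad N^\kappa=L^{q'}(I;W^{\kappa,r'}).
$$
The constants in the estimates of this section do not depend on $T$.

### 2.1. Unforced initial value problem

By the theorem of Keel and Tao [17], for any two admissible pairs we have, on $\mathbb R^n\times\mathbb R$,
$$
\|e^{it\Delta}\phi\|_{L^\gamma L^\rho}\lesssim\|\phi\|_{L^2},\qquad
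\Big\|\int_{-\infty}^te^{i(t-t')\Delta}f(t')\,dt'\Big\|_{L^\gamma L^\rho}\lesssim\|f\|_{L^{\tilde\gamma'}L^{\tilde\rho'}}.\tag{2.1}
$$
Both functions are continuous in $t$ with values in $L^2$, and both operators commute with $\langle D\rangle^\kappa$. The same holds for the group $e^{it(\Delta'-\partial_n^2)}$, which is unitary and has the same $L^1\to L^\infty$ decay.

For fixed $x_n$, the Fourier transform of $e^{it\Delta}\phi$ in $(x',t)$ vanishes for $\tau>-|\xi'|^2$. At $\tau=-|\xi'|^2-k^2$, with $k>0$, it equals
$$
\frac1{2k}\sum_\pm e^{\pm ikx_n}\widehat\phi(\xi',\pm k).\tag{2.2}
$$
Changing variables from $\tau$ to $k$ gives the trace estimate of [2, 20],
$$
\|e^{it\Delta}\phi\|_{C_b(\mathbb R_{x_n};\mathcal H^s)}\lesssim\|\phi\|_{H^s(\mathbb R^n)}.\tag{2.3}
$$

As in [2], write $\tilde g(t)=e^{-it\Delta'}g(t)$. The substitution $\mu=\tau+|\xi'|^2$ gives
$$
\|g\|_{\mathcal H^s}\approx\|\tilde g\|_{\dot H^{1/4}(\mathbb R;H^s(\mathbb R^{n-1}))}+\|\tilde g\|_{\dot H^{(2s+1)/4}(\mathbb R;L^2(\mathbb R^{n-1}))}.\tag{2.4}
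$$
In particular $\mathcal H^0\subset L^4_tL^2_{x'}$.

For a Hilbert-valued function $f$ and $0<\beta<1$, the quantity $\|f\|^2_{\dot H^\beta}$ is a constant multiple of $\iint\|f(t)-f(t')\|^2|t-t'|^{-1-2\beta}dt\,dt'$. Hence
$$
\|1_{t>0}f\|_{\dot H^\beta}^2\lesssim\|f\|_{\dot H^\beta}^2+\int_0^\infty\|f(t)\|^2\,t^{-2\beta}dt.\tag{2.5}
$$
By Hardy's inequality [18], the last term is $\lesssim\|f\|^2_{\dot H^\beta}$ if $\beta<\frac12$, or if $\beta>\frac12$ and $f(0)=0$.

**Lemma 2.1.** *For disjoint time intervals $J_j$,*
$$\Big\|\sum_j1_{J_j}g_j\Big\|^2_{\mathcal H^\sigma}\lesssim\sum_j\|g_j\|^2_{\mathcal H^\sigma}.$$

*Proof.* For $s=\sigma$, both orders in (2.4) lie in $(0,\frac12)$. By (2.5) and translation invariance, multiplication by $1_J$ is bounded uniformly in the interval $J$. If $f=\sum f_j$ with $f_j$ supported in $J_j$, then at most two indices contribute to $f(t)-f(t')$. So $\|f(t)-f(t')\|^2\le2\sum_j\|f_j(t)-f_j(t')\|^2$. Integrating against $|t-t'|^{-1-2\beta}$ proves the claim. ∎

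### 2.2. Forced initial value problem

For a function $f$ on $\Omega\times I$, define on $\mathbb R^n\times\mathbb R$
$$
\mathcal Df(t)=-i\int_{-\infty}^te^{i(t-t')\Delta}(1_If^o)(t')\,dt'.
$$
This function is odd in $x_n$, vanishes for $t\le0$, and solves $iw_t+\Delta w=1_If^o$. We write $\mathcal D_J$ when another interval $J$ replaces $I$.

Let $X^0$ be the Banach space of odd functions
$$w\in C_b(\mathbb R_t;L^2(\mathbb R^n))\cap C_b(\mathbb R_{x_n};\mathcal H^0)$$
whose restriction to $\Omega\times I$ lies in $S^0$. Its norm is the sum of these three norms. Every $w\in X^0$ vanishes at $x_n=0$. Let $X^\ell\subset X^0$ be defined by the norm
$$
\|w\|_{X^\ell}=\|w\|_{X^0}+\|w\|_{L^\infty(\mathbb R;H^\ell(\mathbb R^n))}+\|w\|_{S^\ell}+\|w_t\|_{S^\sigma}+\|w_t\|_{L^\infty(\mathbb R_{x_n};\mathcal H^\sigma)}.
$$

**Proposition 2.2.** *We have*
$$
\|\mathcal Df\|_{X^0}\lesssim\|f\|_{N^0},\qquad
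\|\mathcal Df\|_{X^\ell}\lesssim\|f\|_{N^0}+\|f_t\|_{N^\sigma}+\|f\|_{S^\sigma}.\tag{2.6}
$$

*Proof.* We first show that
$$
\|\mathcal Df\|_{C_b(\mathbb R;H^\sigma(\mathbb R^n))}+\|\mathcal Df\|_{S^\sigma}+\|\mathcal Df\|_{C_b(\mathbb R_{x_n};\mathcal H^\sigma)}\lesssim\|f\|_{N^\sigma}.\tag{2.7}
$$
Since $\sigma<\frac12\le\frac1{r'}$, the first two terms are bounded by (F1) and (2.1).

For the third term we use the decomposition of Christ and Kiselev [8]. Normalize $\|f\|_{N^\sigma}=1$. For $k\ge1$, choose nested partitions of $\mathbb R$ into consecutive intervals $J_{k,1},\dots,J_{k,2^k}$, on each of which $1_I\|f(t)\|^{q'}_{W^{\sigma,r'}}$ has integral $2^{-k}$. Then
$$
\mathcal Df=\sum_{k\ge1}\ \sum_{j\ \rm odd}1_{J_{k,j+1}}(t)\,e^{it\Delta}\phi_{k,j},\qquad
\phi_{k,j}=-i\int_{J_{k,j}}e^{-it'\Delta}(1_If^o)(t')\,dt'.
$$
Indeed, the sum over $k\le K$ omits only the contribution of the interval of level $K$ that contains $t$, and this tends to zero in $H^\sigma(\mathbb R^n)$. By (2.1), $\|\phi_{k,j}\|_{H^\sigma(\mathbb R^n)}\lesssim2^{-k/q'}$. By Lemma 2.1 and (2.3), the $k$-th term has norm $\lesssim2^{k/2-k/q'}$ in $C_b(\mathbb R_{x_n};\mathcal H^\sigma)$. The series converges because $q'<2$. This proves (2.7), and the case $\sigma=0$ is the first estimate in (2.6).

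Now assume that the right side of the second estimate is finite. Then $f$ is continuous into $L^{r'}$ and bounded in $H^\sigma$, so $\|f(t)\|_{H^\sigma}\le\|f\|_{S^\sigma}$ for every $t\in I$. For $w=\mathcal Df$ we have
$$
w_t=\mathcal Df_t-i1_{t>0}\,e^{it\Delta}f^o(0)+i1_{t>T}\,e^{i(t-T)\Delta}f^o(T).
$$
Apply (2.7) to the first term, and (F1), (2.1), (2.3) and Lemma 2.1 to the other two. This bounds $w_t$ in $S^\sigma$, in $L^\infty(\mathbb R;H^\sigma(\mathbb R^n))$ and in $L^\infty(\mathbb R_{x_n};\mathcal H^\sigma)$. Finally, $\Delta w=1_If^o-iw_t$. By (F1) this bounds $w$ in $L^\infty(\mathbb R;H^\ell(\mathbb R^n))$, and by (F2) it bounds $w$ in $S^\ell$. ∎

### 2.3. Reduced initial-boundary value problem

For $g\in\mathcal H^0$, define $\mathcal Bg$ on $\overline\Omega\times\mathbb R$ by its Fourier transform in $(x',t)$:
$$
\widehat{\mathcal Bg}(\xi',x_n,\tau)=e^{-x_n\sqrt\mu}\,\widehat g(\xi',\tau),\qquad\mu=\tau+|\xi'|^2,
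$$
where $\sqrt\mu=-i\sqrt{|\mu|}$ for $\mu<0$. This function solves $iv_t+\Delta v=0$ and equals $g$ at $x_n=0$.

**Proposition 2.3.** *Let $0\le s\le3$ and let $(\gamma,\rho)$ be admissible, with $\rho<\infty$ if $s>0$. Then*
$$
\|\mathcal Bg\|_{C_b(\overline{\mathbb R_+};\mathcal H^s)}+\|\mathcal Bg\|_{C_b(\mathbb R;H^s)}+\|\mathcal Bg\|_{L^\gamma(\mathbb R;W^{s,\rho})}\lesssim\|g\|_{\mathcal H^s}.
$$
*If $g=0$ for $t<0$, then $\mathcal Bg=0$ for $t\le0$.*

*Proof.* The multiplier has modulus at most one and is continuous in $x_n$. This bounds the first term.

For the other two, put $\widehat\psi_\pm(\xi',k)=2k1_{k>0}\,\widehat g(\xi',\pm k^2-|\xi'|^2)$, so that $\|\psi_\pm\|_{L^2(\mathbb R^n)}\lesssim\|g\|_{\mathcal H^0}$. Substitute $\mu=\pm k^2$ in the inverse Fourier transform, and use
$$e^{-kx_n}=\frac1\pi\int_{\mathbb R}e^{ikx_ny}\frac{dy}{1+y^2}\qquad(k,x_n>0).$$
The result is
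$$
\mathcal Bg=e^{it\Delta}\psi_-+\frac1\pi\int_{\mathbb R}\big(e^{it(\Delta'-\partial_n^2)}\psi_+\big)(x',x_ny)\,\frac{dy}{1+y^2}.
$$
Such an average of dilates appears on the half-line in Erdoğan and Tzirakis [9]. Dilating $x_n$ by $y$ multiplies the $L^\rho$ norm by at most $|y|^{-1/\rho}$, and $\int|y|^{-1/\rho}(1+y^2)^{-1}dy<\infty$. So Minkowski's inequality and (2.1) give the case $s=0$, endpoint included.

Each derivative in $x$ multiplies $\widehat g$ by $i\xi_j$ or by $-\sqrt\mu$, which costs one order in $\mathcal H^s$. This gives integer $s$, and complex interpolation gives the rest.

The multiplier extends to a bounded holomorphic function on $\operatorname{Im}\tau<0$. The last assertion therefore follows from the Paley–Wiener theorem when $g\in L^2$. In general, apply this to $1_{0<t<j}\,g$, which converges weakly to $g$ in $\mathcal H^0$ by Lemma 2.1. ∎

### 2.4. End of the linear estimates

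Let $Z^s=H^s(\mathbb R^n)\times\mathcal H^s$, with Hilbert norm $\|\cdot\|_s$. For $d=(\phi,g)\in Z^s$, set
$$
Vd=e^{it\Delta}\phi+\mathcal Bg .
$$
We have $\partial_tVd=V(i\Delta\phi,g_t)$. Hence, for $0\le s\le3$,
$$
\|Vd\|_{S^s}+\|Vd\|_{C_b(\mathbb R;H^s)}+\|Vd\|_{C_b(\overline{\mathbb R_+};\mathcal H^s)}\lesssim\|d\|_s,\qquad\|\partial_tVd\|_{S^\sigma}\lesssim\|d\|_\ell.\tag{2.8}
$$

The compatibility conditions enter the argument only through the next proposition.

**Proposition 2.4.** *Let $0\le s<\frac52$. There is a bounded linear map $(u_0,h_0)\mapsto d$ from compatible pairs to $Z^s$ such that $Vd=u_0$ at $t=0$, and $Vd=h_0$ at $x_n=0$ for $t>0$.*

*Proof.* Extend $h_0$ to an element of $\mathcal H^s$ of comparable norm. Set
$$
\phi=Eu_0,\qquad h=h_0-e^{it\Delta}\phi|_{x_n=0},\qquad g=1_{t>0}h .
$$
By (2.3), $h\in\mathcal H^s$. By Proposition 2.3, it suffices to bound $g$ in $\mathcal H^s$.

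The first norm in (2.4) is bounded by (2.5). For the second, let $\beta=\frac{2s+1}4<\frac32$. If $s<\frac12$, then (2.5) applies again. If $s>\frac12$, compatibility gives $\tilde h(0)=0$. We then use (2.5) directly when $\beta<1$. When $\beta\ge1$, we use $\partial_t\tilde g=1_{t>0}\partial_t\tilde h$ and $0\le\beta-1<\frac12$.

If $s=\frac12$, we must bound $\int_0^\infty\|\tilde h(t)\|^2_{L^2}\,dt/t$. Substitute $t=y^2$. The integral is then $\lesssim[u_0,h_0]^2+\int_0^\infty\|A\phi(y)\|_{L^2}^2\,dy/y$, where
$$
A\phi(y)=(e^{iy^2\partial_n^2}\phi)(\cdot,0)-\phi(\cdot,y).
$$
For $\Lambda\in2^{\mathbb Z}$, let $\phi_\Lambda$ be the part of $\phi$ with $\Lambda\le|\xi_n|<2\Lambda$, and put $c_\Lambda=\Lambda^{1/2}\|\phi_\Lambda\|_{L^2(\mathbb R^n)}$. For $Y\in2^{\mathbb Z}$ we claim that
$$
\Big(\int_Y^{2Y}\|A\phi_\Lambda(y)\|_{L^2}^2\frac{dy}y\Big)^{1/2}\lesssim\min\{\Lambda Y,(\Lambda Y)^{-1/2}\}\,c_\Lambda .
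$$
For $\Lambda Y\le1$, use $|e^{-iy^2\xi_n^2}-e^{iy\xi_n}|\lesssim\Lambda Y$ and Cauchy–Schwarz in $\xi_n$.

For $\Lambda Y>1$, estimate the two terms of $A\phi_\Lambda$ separately. The second contributes at most $(\Lambda Y)^{-1/2}c_\Lambda$. By (2.2), the function $(e^{it\partial_n^2}\phi_\Lambda)(\cdot,0)$ has $L^2_{x',t}$ norm $\lesssim\Lambda^{-1}c_\Lambda$. So the first contributes $\lesssim(\Lambda Y)^{-1}c_\Lambda$, and the claim follows.

Young's inequality on $2^{\mathbb Z}$ now gives $\int_0^\infty\|A\phi\|_{L^2}^2\,dy/y\lesssim\sum c_\Lambda^2\lesssim\|u_0\|^2_{H^{1/2}}$. ∎

**Lemma 2.5.** *Let $f\in L^{\gamma'}(I;L^{\rho'})$ with $(\gamma,\rho)$ admissible. Suppose that*
$$u\in C(I;L^2)\cap C\big(\overline{\mathbb R_+};\mathcal H^0(\mathbb R^{n-1}\times(0,T))\big)$$
*solves $iu_t+\Delta u=f$ with the same initial and boundary values as $Vd$. Then $u=Vd+\mathcal Df$ on $\Omega\times I$.*

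*Proof.* Put $z=u-Vd$. Let $\varphi\in C_c^\infty(\mathbb R^n\times(0,T))$ be odd in $x_n$. Let $\chi$ be smooth, zero near $0$, and equal to one on $[1,\infty)$. Test the equation for $z$ against $\chi(x_n/\varepsilon)\varphi$. Since $\varphi=O(x_n)$, the terms containing derivatives of $\chi$ are bounded by
$$
\frac C\varepsilon\int_0^\varepsilon\|z(\cdot,x_n,\cdot)\|_{L^2(\mathbb R^{n-1}\times I)}\,dx_n .
$$
This tends to zero because $z$ has zero boundary values. Hence $z^o$ solves the equation with forcing $f^o$ on $\mathbb R^n\times(0,T)$. Then $z^o-\mathcal Df\in C(I;L^2(\mathbb R^n))$ is a free solution with zero initial value, so it vanishes. ∎

Together with (2.1) and Propositions 2.3 and 2.4, this gives the $L^2$ Strichartz estimates for the linear IBVP, with the endpoint allowed on both sides.

## 3. Local well-posedness for the nonlinear Schrödinger equation

Let $s$ and $p$ be as in Theorem 1.2. We also allow $n=1$ when $p\le1$ and $s<1$. If $s<2$, take $\sigma=0$. If $s\ge2$, take $\sigma\in(s-2,\frac12)$, and note that $p\ge1$ in this case. In both cases $\ell=2+\sigma>s$.

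We call $s_0\in[0,s]\setminus\{\frac12,\frac32\}$ a *control index* if $\alpha=\frac12(n-2s_0)p$ satisfies $0<\alpha<\min\{2,n\}$. When $\sigma>0$ we require in addition that $s_0>\frac12$ and $\alpha\le n-1$. There are two ways to find one.

- **(C1)** If $np<4$ and $s<2$, then $s_0=0$ is a control index.
- **(C2)** Let $n\ge2$, $0<s_1\le s$ and $(n-2s_1)p<4$, with $s_1\ge1$ if $s\ge2$. Then every $s_0$ slightly below $\min\{s_1,\frac n2\}$ is a control index.

In (C2), the condition $\alpha\le n-1$ is automatic for $n\ge3$. For $n=2$ it holds because $s_0$ is close to $1$.

A control index always exists: use (C1) if $s=0$ or $n=1$, and (C2) with $s_1=s$ otherwise. Fix one, and put
$$
m=\frac{2n}{n-2s_0},\qquad q=\frac4\alpha,\qquad r=\frac{2n}{n-\alpha},\qquad\delta=1-\frac\alpha2 .\tag{3.1}
$$
Then $H^{s_0}\subset L^m$, the pair $(q,r)$ is admissible with $q>2$, and
$$
\frac1{r'}=\frac pm+\frac1r,\qquad\frac1{q'}=\delta+\frac1q.\tag{3.2}
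$$
The pair $(q_*,r_*)$ remains arbitrary.

**Lemma 3.1 (see [12] and [16, Appendix]).** *Let $0\le\kappa\le3$, and let all Lebesgue exponents lie in $(1,\infty)$.*

*(i) If $\frac1a=\frac1{a_1}+\frac1{a_2}=\frac1{a_3}+\frac1{a_4}$, then*
$$\|fg\|_{W^{\kappa,a}}\lesssim\|f\|_{L^{a_1}}\|g\|_{W^{\kappa,a_2}}+\|f\|_{W^{\kappa,a_3}}\|g\|_{L^{a_4}}.$$

*(ii) Let $G:\mathbb C\to\mathbb C$ be smooth away from $0$ and positively homogeneous of degree $\nu\ge1$. Assume that $\nu\ge\lceil\kappa\rceil$, or that $G$ is a polynomial in $z,\bar z$. If $\frac1a=\frac{\nu-1}{a_1}+\frac1{a_2}$, then*
$$\|G(u)\|_{W^{\kappa,a}}\lesssim\|u\|^{\nu-1}_{L^{a_1}}\|u\|_{W^{\kappa,a_2}}.$$

These are the fractional product and chain rules, transferred to $\Omega$ by $E$. The polynomial case follows from (i).

The chain rule is usually stated for $G\in C^j$ with $\kappa\le j\le\nu$ and $|D^iG(z)|\lesssim|z|^{\nu-i}$ for $i\le j$. To include the case $\nu=j$, apply it to $G_1=(1-\chi)G$, where $\chi\in C_c^\infty$ equals one near $0$. By homogeneity, $\varepsilon^\nu G_1(\cdot/\varepsilon)$ obeys the estimate with the same constant, and we let $\varepsilon\to0$.

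**Lemma 3.2.** *If $u$ and $\tilde u$ have norm at most $R$ in $L^\infty(I;H^{s_0})$, then*
$$\|F(u)-F(\tilde u)\|_{N^0}\lesssim T^\delta R^p\|u-\tilde u\|_{L^q(I;L^r)},\tag{3.3}$$
$$\|F'(u)z\|_{N^\sigma}\lesssim T^\delta R^p\|z\|_{S^\sigma},\tag{3.4}$$
$$\|F(u)\|_{S^\sigma}\lesssim R^p\|u\|_{S^{\sigma+\alpha}}.\tag{3.5}$$

*Proof.* Hölder's inequality and (3.2) give (3.3), and also (3.4) when $\sigma=0$.

For $\sigma>0$, Lemma 3.1 gives
$$
\|F'(u)z\|_{W^{\sigma,r'}}\lesssim\|u\|_{L^m}^p\|z\|_{W^{\sigma,r}}+\|u\|_{L^m}^{p-1}\|u\|_{W^{\sigma,m_1}}\|z\|_{L^{r_1}},\tag{3.6}
$$
where $\frac1{m_1}=\frac1m+\frac\sigma n$ and $\frac1{r_1}=\frac1r-\frac\sigma n$. We have $H^{s_0}\subset W^{\sigma,m_1}$ because $\sigma<s_0$. We have $W^{\sigma,r}\subset L^{r_1}$ because $\sigma<\frac12\le\frac{n-\alpha}2=\frac nr$. Hölder's inequality in time then gives (3.4).

For (3.5) we use a pointwise Gagliardo–Nirenberg argument, as in [6]. Fix $t$ and extend $u$ by $E$. Let $P_j$, $j\ge0$, be Littlewood–Paley projections, and put
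$$a=\frac nm,\qquad\Gamma=\sup_j2^{j(\sigma+\alpha)}|P_ju|.$$
Then $\|\Gamma\|_{L^\rho(\mathbb R^n)}\lesssim\|u\|_{W^{\sigma+\alpha,\rho}}$ for $1<\rho<\infty$. By Bernstein's inequality,
$$|P_ju|\lesssim\min\{2^{ja}R,\ 2^{-j(\sigma+\alpha)}\Gamma\}.$$
For $\kappa\in\{0,\sigma\}$, summation gives $\sum_j2^{j\kappa}|P_ju|\lesssim R^{1-\theta_\kappa}\Gamma^{\theta_\kappa}$, where $\theta_\kappa=\frac{a+\kappa}{a+\sigma+\alpha}$. Therefore
$$
\|u\|_{W^{\kappa,\rho/\theta_\kappa}}\lesssim R^{1-\theta_\kappa}\|u\|^{\theta_\kappa}_{W^{\sigma+\alpha,\rho}} .
$$
Since $pa=\alpha$, we have $p\theta_0+\theta_\sigma=1$. The chain rule now yields
$$
\|F(u)\|_{W^{\sigma,\rho}}\lesssim\|u\|^p_{L^{\rho/\theta_0}}\|u\|_{W^{\sigma,\rho/\theta_\sigma}}\lesssim R^p\|u\|_{W^{\sigma+\alpha,\rho}} .
$$
Take $\rho=2,r,r_*$ and the corresponding norms in time. ∎

For $0<s<\ell$, let $X^s=(X^0,X^\ell)_{s/\ell,2}$. Its norm is $\|y^{-s/\ell}K(y,w)\|_{L^2(dy/y)}$, where
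$$K(y,w)=\inf_{w_1}\big(\|w-w_1\|_{X^0}+y\|w_1\|_{X^\ell}\big).$$
For $0\le s<\ell$ we have
$$
\|w\|_{C_b(\mathbb R;H^s(\mathbb R^n))}+\|\langle D_t\rangle^{s/2}w\|_{C_b(\mathbb R_{x_n};\mathcal H^0)}+\|w\|_{S^s}\lesssim\|w\|_{X^s}.\tag{3.7}
$$
To see this, note that $K(y,w)$ dominates the $K$-functional of each time slice of $w$ for the couple $(L^2(\mathbb R^n),H^\ell(\mathbb R^n))$. It also dominates that of each $x_n$-slice for the couple $(\mathcal H^0,\langle D_t\rangle^{-\ell/2}\mathcal H^0)$. This bounds the first two terms, and continuity in $t$ and $x_n$ is inherited from $X^0$ by dominated convergence. The third term is bounded by (F3) and Minkowski's inequality, which applies because $q,q_*\ge2$.

Write $\|d\|_s=\|\omega^sd\|_0$, where the Fourier multiplier $\omega$ equals $\langle\xi\rangle$ on $\phi$ and $(1+|\xi'|^2+|\tau|)^{1/2}$ on $g$. Let $\Pi_\Lambda$ be the projection onto $\{\omega\le\Lambda\}$. It maps each ball
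$$B=\{d\in Z^{s_0}:\|d\|_{s_0}\le b\}$$
into $B\cap Z^\ell$. The next lemma is Tartar's argument [23]; compare [1].

**Lemma 3.3.** *Suppose that $\Psi:B\to X^0$ satisfies*
$$
\|\Psi d-\Psi\tilde d\|_{X^0}\le\eta\|d-\tilde d\|_0\quad(d,\tilde d\in B),\qquad
\|\Psi d\|_{X^\ell}\le M\|d\|_\ell\quad(d\in B\cap Z^\ell).\tag{3.8}
$$
*Then for $s_0\le s<\ell$, the map $\Psi$ is continuous from $B\cap Z^s$ to $X^s$, and*
$$\|\Psi d\|_{X^s}\le C_s\,\eta^{1-s/\ell}M^{s/\ell}\|d\|_s .$$

*Proof.* Since $\Psi0=0$, the case $s=0$ is immediate. Let $s>0$. Given $y>0$, define $\Lambda$ by $yM=\eta\Lambda^{-\ell}$ and take $w_1=\Psi\Pi_\Lambda d$. Then
$$
K(y,\Psi d)\le\eta\|d-\Pi_\Lambda d\|_0+\eta\Lambda^{-\ell}\|\Pi_\Lambda d\|_\ell\le2\eta\,\big\|\min\{1,yM\eta^{-1}\omega^\ell\}\,d\big\|_0=:k_d(y).
$$
By Fubini's theorem, $\|y^{-s/\ell}k_d\|_{L^2(dy/y)}=C_s\eta^{1-s/\ell}M^{s/\ell}\|d\|_s$. This is the stated bound.

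If $d_j\to d$ in $B\cap Z^s$, then
$$
K(y,\Psi d_j-\Psi d)\le\min\{\eta\|d_j-d\|_0,\ 2k_d(y)\}+k_{d_j-d}(y).
$$
The first term tends to zero in the weighted $L^2$ norm by dominated convergence. The second does so by the identity just proved. ∎

### 3.1. The iteration

**Proposition 3.4.** *For every $b>0$ there are $T>0$ and a map $W:B\to X^0$ that satisfies (3.8) and*
$$Wd=\mathcal DF(Vd+Wd).$$
*The constant $\eta$ can be made arbitrarily small, with $M$ fixed, by decreasing $T$.*

*Proof.* Write $\|u\|_*=\|u\|_{S^\ell}+\|u_t\|_{S^\sigma}$. By (2.8), there is $C_0$ such that
$$\|Vd\|_{S^0}\le C_0\|d\|_0,\qquad\|Vd\|_{L^\infty(I;H^{s_0})}\le C_0\|d\|_{s_0},\qquad\|Vd\|_*\le C_0\|d\|_\ell.$$
Put $R=(C_0+1)b$, and let $u,\tilde u$ have norm at most $R$ in $L^\infty(I;H^{s_0})$.

Since $\alpha<2$, we have $\|u\|_{S^{\sigma+\alpha}}\le\varepsilon\|u\|_{S^\ell}+C_\varepsilon\|u\|_{S^0}$ for every $\varepsilon>0$. Combine this with (2.6), Lemma 3.2 and $\partial_tF(u)=F'(u)u_t$. We obtain a constant $C_R$, independent of $T$, such that
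$$\|\mathcal DF(u)-\mathcal DF(\tilde u)\|_{X^0}\le C_RT^\delta\|u-\tilde u\|_{S^0},\tag{3.9}$$
$$\|\mathcal DF(u)\|_{X^\ell}\le\big(C_RT^\delta+\tfrac14\big)\|u\|_*+C_R\|u\|_{S^0}.\tag{3.10}$$

We now choose the constants in the following order.

1. Set $M=C_0+2C_R(C_0+1)$.
2. Choose $\eta\le1$ so small that (3.8) implies $\|\Psi d\|_{L^\infty(I;H^{s_0})}\le b$ on $B$. This is possible by Lemma 3.3 with $s=s_0$ and (3.7).
3. Choose $T$ so that $C_RT^\delta\le\min\{\frac14,\frac\eta{C_0+1}\}$.

Define $W_0=0$ and $W_{k+1}d=\mathcal DF(Vd+W_kd)$. Suppose that $W_k$ satisfies (3.8). By the choice of $\eta$, the function $Vd+W_kd$ has norm at most $R$ in $L^\infty(I;H^{s_0})$ for every $d\in B$. So (3.9) and (3.10) apply, and give
$$
\|W_{k+1}d-W_{k+1}\tilde d\|_{X^0}\le C_RT^\delta(C_0+1)\|d-\tilde d\|_0\le\eta\|d-\tilde d\|_0,
$$
$$
\|W_{k+1}d\|_{X^\ell}\le\big(\tfrac12(C_0+M)+C_R(C_0+1)\big)\|d\|_\ell=M\|d\|_\ell .
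$$
Thus every $W_k$ satisfies (3.8).

By (3.9), the differences $W_{k+1}d-W_kd$ decrease geometrically in $X^0$, so $W_kd$ converges there to a limit $Wd$. The norms in $X^\ell$ and $L^\infty(I;H^{s_0})$ are lower semicontinuous under this convergence. Hence $W$ satisfies (3.8), and (3.9) lets us pass to the limit in the recursion. ∎

### 3.2. Proof of Theorem 1.2

Let $d=(\phi,g)\in Z^s$. For the theorem, $d$ is given by Proposition 2.4.

**Step 1: the maximal solution.** Let $J=[0,T']$. Two functions in $L^\infty(J;H^{s_0})\cap L^q(J;L^r)$ that satisfy
$$u=Vd+\mathcal D_JF(u)\quad\text{on }\Omega\times J\tag{3.11}$$
must coincide. This follows from (2.1) and (3.3), applied on successive short intervals.

Call such a function a *mild solution* if, in addition, $w=\mathcal D_JF(u)$ belongs to $C(J;H^s(\mathbb R^n))$. By Proposition 3.4, Lemma 3.3 and (3.7), a mild solution exists for a short time. So there is a maximal one, defined on an interval $[0,T_{\max})$. It does not depend on $\ell$ or on $(q_*,r_*)$.

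For $t_0<T_{\max}$, put
$$
d(t_0)=\big(e^{it_0\Delta}\phi+w(t_0),\ g(\cdot,\cdot+t_0)\big)\in Z^s.
$$
Then $[Vd(t_0)](t)=[Vd](t_0+t)+e^{it\Delta}w(t_0)$. By Duhamel's formula, $u(t_0+\cdot)$ is the maximal mild solution with data $d(t_0)$. By (F1) and (2.8),
$$\|d(t_0)\|_{s_0}\lesssim\|d\|_{s_0}+\|u(t_0)\|_{H^{s_0}}.$$
The time in Proposition 3.4 depends only on a bound for this quantity. Therefore
$$
T_{\max}<\infty\quad\Longrightarrow\quad\lim_{t\to T_{\max}}\|u(t)\|_{H^{s_0}}=\infty.\tag{3.12}
$$
This proves (ii).

**Step 2: regularity and continuous dependence.** Fix $T'<T_{\max}$ and $b>\sup_{t\le T'}\|d(t)\|_{s_0}$. Let $T$ and $W$ be given by Proposition 3.4. Put $t_j=jT$, choose $L$ with $t_L\le T'<t_{L+1}$, and let $J=[0,t_{L+1}]$. On $[t_j,t_{j+1}]$, the solution is the time translate of $Vd(t_j)+Wd(t_j)$. Moreover,
$$
\mathcal D_JF(u)=\sum_{j=0}^L[Wd(t_j)](\cdot-t_j)\quad\text{on }\mathbb R^n\times\mathbb R.
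$$

By Lemma 3.3, (3.7) and induction on $j$, the same description holds for all data near $d$ in $Z^s$. The same induction shows that $d(t_j)\in Z^s$ and $Wd(t_j)\in X^s$ depend continuously on the data. Consequently
$$
u\in C(J;H^s)\cap L^q(J;W^{s,r})\cap L^{q_*}(J;W^{s,r_*}),\qquad
\langle D_t\rangle^{s/2}\mathcal D_JF(u)\in C_b(\mathbb R_{x_n};\mathcal H^0),
$$
with continuous dependence in these norms. Since $(q_*,r_*)$ is arbitrary, this proves (iii) and the first part of (iv).

**Step 3: the boundary trace.** We have
$$\|g\|_{\mathcal H^s}\approx\|\langle D_t\rangle^{s/2}g\|_{\mathcal H^0}+\|\langle D'\rangle^sg\|_{\mathcal H^0},$$
where $D'$ acts in $x'$. Only the tangential term remains to be estimated, and only for $s>0$.

The operator $\langle D'\rangle^s$ commutes with $\mathcal D_J$ and maps $W^{s,r'}$ to $L^{r'}$. Since $p+1\ge\lceil s\rceil$, we may use the chain rule with (2.6) and (3.2) to get
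$$
\|\langle D'\rangle^s\mathcal D_JF(u)\|_{C_b(\mathbb R_{x_n};\mathcal H^0)}\lesssim\|F(u)\|_{L^{q'}(J;W^{s,r'})}\lesssim|J|^\delta\|u\|^p_{L^\infty(J;L^m)}\|u\|_{L^q(J;W^{s,r})}.
$$
Thus $\mathcal D_JF(u)\in C_b(\mathbb R_{x_n};\mathcal H^s)$. It vanishes at $t=0$ and at $x_n=0$. So $u$ is a solution in the sense of Definition 1.1.

If $p\ge\lceil s\rceil$ or $p\in2\mathbb Z$, then Lemma 3.1(ii) applies to $F'$ with $\kappa=s$. Hence (3.6) holds with $(\sigma,m_1,r_1)$ replaced by $(s,r,m)$. Apply it to
$$F(u)-F(\tilde u)=\int_0^1F'\big(\tilde u+\theta(u-\tilde u)\big)(u-\tilde u)\,d\theta .$$
By Step 2, $F(u)\in L^{q'}(J;W^{s,r'})$ then depends continuously on the data. This completes (iv).

**Step 4: uniqueness.** Let $\tilde u$ be any solution with the same data, and let $J=[0,T']$ lie in both intervals of existence. Suppose that $F(\tilde u)\in L^{\gamma'}(J;L^{\rho'})$ for some admissible pair. By Lemma 2.5, $\tilde u$ satisfies (3.11). By (2.1), it lies in $L^q(J;L^r)$. So $\tilde u=u$ by Step 1.

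If $\tilde u\in L^q(J;L^r)$, the supposition holds by (3.3). Under the first condition in (i), choose
$$
\rho'=\max\Big\{\frac2{p+1},\frac{2n}{n+2}\Big\}\ \ (n\ge3),\qquad
\rho'=\max\Big\{\frac2{p+1},1+\varepsilon\Big\}\ \ (n=2),
$$
with $\varepsilon>0$ small. For $n=1$ and $p\le1$, choose $\rho'=\frac2{p+1}$. In each case $\rho$ belongs to an admissible pair and $H^s\subset L^{(p+1)\rho'}$. Hence $F(\tilde u)\in L^\infty(J;L^{\rho'})$, and (i) follows. ∎

### 3.3. Additional local results

**Corollary 3.5.** *Let $s=1$ and $d\in Z^2$. Then $u\in L^\infty(J;H^2)\cap W^{1,\infty}(J;L^2)$ for every compact interval $J\subset[0,T_{\max})$.*

*Proof.* Here $\ell=2$. In Step 2, the second bound in (3.8) gives $Wd(t_j)\in X^2$ and $d(t_{j+1})\in Z^2$, by induction on $j$. Now use (2.8). ∎

**Remark 3.6.** Let $s=\frac12$ and $h_0=0$. Odd extension is unbounded on $H^{1/2}$, so there are $u_{0,j}\in C_c^\infty(\Omega)$ with $\|u_{0,j}\|_{H^{1/2}}\to0$ and $\|u^o_{0,j}\|_{H^{1/2}(\mathbb R^n)}=1$. We show that the corresponding solutions do not tend to zero in $C(I;H^{1/2})$.

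Put $d_j=(u_{0,j}^o,0)$ and $v_j=Vd_j$. Formula (2.2) bounds $\partial_nv_j$ in $L^\infty_{x_n}L^2_{x',t}$, and $v_j$ vanishes at $x_n=0$. Together with (2.3), this gives
$$\|v_j(\cdot,x_n,\cdot)\|_{L^2(\mathbb R^{n-1}\times I)}\lesssim\min\{x_n,\|u_{0,j}\|_{L^2}\}.$$
Hence $\int_I\int_\Omega|v_j|^2x_n^{-1}\,dx\,dt\to0$. On the other hand, by [18],
$$1=\|v_j(t)\|^2_{H^{1/2}(\mathbb R^n)}\lesssim\|v_j(t)\|^2_{H^{1/2}}+\int_\Omega|v_j(t)|^2x_n^{-1}dx .$$
Averaging in $t$ gives $\liminf_j\|v_j\|_{C(I;H^{1/2})}\ge c>0$, with $c$ independent of $T$. For small $T$, Proposition 3.4 and Lemma 3.3 give $\|Wd_j\|_{C(I;H^{1/2})}\le c/2$. So $v_j+Wd_j$ does not tend to zero.

## 4. Global well-posedness for the nonlinear Schrödinger equation

By (3.12), it is enough to bound a low norm of the solution. No separate regularity analysis is needed.

### 4.1. $H^1$ a priori estimates

We use the mass, energy and normal momentum identities, as in [4, 10, 21]. Put
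$$\mathcal E(u)=\|\nabla u\|_{L^2}^2-\frac{2\lambda}{p+2}\|u\|_{L^{p+2}}^{p+2}.$$

**Proposition 4.1.** *Let $(n-2)p<4$, and let $u$ be a mild $H^1$ solution on $[0,T_1)$, where $T_1<\infty$ and $h_0\in H^1(\mathbb R^{n-1}\times(0,T_1))$. Fix $t_0<T_1$ and put $\varepsilon_0=\|h_0\|_{L^2(\mathbb R^{n-1}\times(t_0,T_1))}$. There is a constant $C$ such that, for $t_0\le t<T_1$,*
$$
\|u(t)\|_{L^2}^2\le C+2\varepsilon_0\,Q(t),\qquad\mathcal E(u(t))\le C+C\,Q(t),\tag{4.1}
$$
*where $Q(t)=\|u(t)\|_{L^2}^{1/2}\|\nabla u(t)\|_{L^2}^{1/2}$.*

*Proof.* Assume first that $d\in Z^2$. By Corollary 3.5, each term of the equation is locally bounded in time with values in $L^2$. Multiply the equation by $\bar u$, $\bar u_t$ and $\partial_n\bar u$, and integrate by parts. The integrations are justified by mollifying $u$ in $t$. With $dx'$ denoting integration over $x_n=0$, we obtain
$$
\frac d{dt}\|u\|_{L^2}^2=2\operatorname{Im}\int\bar h_0\,\partial_nu\,dx',\qquad
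\frac d{dt}\mathcal E(u)=-2\operatorname{Re}\int\partial_t\bar h_0\,\partial_nu\,dx',
$$
$$
\int|\partial_nu|^2dx'=\frac d{dt}\operatorname{Im}\int_\Omega\bar u\,\partial_nu\,dx+\int\Big(|\nabla'h_0|^2+\operatorname{Im}(\bar h_0\partial_th_0)-\frac{2\lambda}{p+2}|h_0|^{p+2}\Big)dx'.
$$
Integrating the last identity over $(t_0,t)$ gives
$$\|\partial_nu|_{x_n=0}\|_{L^2(\mathbb R^{n-1}\times(t_0,t))}\le C+Q(t).$$
Inserting this in the first two identities gives (4.1). The constant depends continuously on $\|u(t_0)\|_{H^1}$ and on the $H^1$ and $L^{p+2}$ norms of $h_0$ on $\mathbb R^{n-1}\times(0,t)$. These norms of $h_0$ stay bounded as $t\to T_1$, by Sobolev's inequality.

For general $d\in Z^1$, choose $\chi\in C_c^\infty(\mathbb R^{n-1}\times(0,1))$ with integral one. The average
$$
\int\chi(y',\theta)\,[Vd](x'+\varepsilon y',x_n,t+\varepsilon\theta)\,dy'd\theta
$$
equals $Vd_\varepsilon$, where $d_\varepsilon$ is obtained from $d$ by rapidly decreasing Fourier multipliers that tend boundedly to one. So $d_\varepsilon\in Z^2$ and $d_\varepsilon\to d$ in $Z^1$.

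Fix $t<T_1$. The boundary values of $Vd_\varepsilon$ converge to $h_0$ in $H^1(\mathbb R^{n-1}\times(0,t))$. By Step 2, the corresponding solutions converge to $u$ in $C([0,t];H^1)$. Hence (4.1) passes to the limit. ∎

### 4.2. Proof of Theorem 1.4

When $s\ge2$, the hypothesis $h_0\in H^1$ follows from $\mathcal H^0\subset L^4_tL^2_{x'}$, applied to $h_0$ and its first derivatives. In both cases of the theorem $(n-2)p<4$, so (C2) provides a control index $s_0<1$.

Suppose that $T_{\max}<\infty$. By (3.12), $\|u(t)\|_{H^1}\to\infty$. Apply Proposition 4.1 with $T_1=T_{\max}$, and put $y(t)=\|\nabla u(t)\|_{L^2}$. Below, $c$ denotes constants that do not depend on $t_0$. By (4.1) and Young's inequality,
$$
\|u(t)\|_{L^2}^2\le C+c\,\varepsilon_0^{4/3}y^{2/3},\qquad\mathcal E(u(t))\le C(1+y^{2/3}).
$$
In particular $y(t)\to\infty$. If $\lambda<0$, this contradicts $y^2\le\mathcal E(u)$.

If $\lambda>0$, the Gagliardo–Nirenberg inequality gives
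$$
y^2\le C(1+y^{2/3})+c\,y^{np/2}\big(C+c\,\varepsilon_0^{4/3}y^{2/3}\big)^\nu,\qquad\nu=\frac{2p+4-np}4>0.
$$
The highest power of $y$ on the right is $\frac{np}2+\frac{2\nu}3=\frac{(n+1)p+2}3\le2$. Dividing by $y^2$ and letting $t\to T_{\max}$, we get $1\le c\,\varepsilon_0^{4\nu/3}$. This is false when $t_0$ is close to $T_{\max}$.

Hence $T_{\max}=\infty$. Uniqueness is Theorem 1.2(i). ∎

### 4.3. $L^2$ a priori estimates

The idea of estimating the mass of $u$ minus the linear solution is due to Fan, Li and Liu [10]. In our setting it needs no approximation by smooth solutions.

**Proposition 4.2.** *Let $u$ be a mild solution and let $v=Vd$. Then*
$$
\|u(t)\|_{L^2}^2\le C\|d\|_0^2+4|\lambda|\int_0^t\!\!\int_\Omega|u|^{p+1}|v|\,dx\,dt'.\tag{4.2}
$$

*Proof.* For smooth $f$ with compact support in $\Omega\times(0,T)$, the function $w=\mathcal Df$ satisfies
$$\|w(t)\|_{L^2}^2=2\operatorname{Im}\int_0^t\!\!\int_\Omega f\bar w\,dx\,dt'.$$
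By (2.6), this identity extends to all $f\in N^0$. Take $f=F(u)$, so that $w=u-v$. Since $F(u)\bar u$ is real, the integrand may be replaced by $-F(u)\bar v$. Now use $\|u\|_{L^2}^2\le2\|v\|_{L^2}^2+2\|w\|_{L^2}^2$. ∎

### 4.4. Proof of Theorem 1.5

The hypotheses give $np<4$, so we take $s_0=0$. They also imply the uniqueness condition of Step 4. Suppose that $T_{\max}<\infty$, and let constants depend on $T_{\max}$ and $d$. By (3.12), it suffices to bound $\|u(t)\|_{L^2}$.

By Hölder's inequality, the inner integral in (4.2) is at most $\|u\|_{L^2}^{p+1}\|v\|_{L^{2/(1-p)}}$. Since $p+1\le2$, Gronwall's inequality gives the required bound provided that
$$
v\in L^1\big(0,T_{\max};L^{2/(1-p)}\big).\tag{4.3}
$$
We verify (4.3) using (2.1) and Proposition 2.3.

- If $n=1$, or if $n=2$ and $p<1$, the exponent $\frac2{1-p}$ belongs to an admissible pair.
- If $n=2$ and $p=1$, then $s>0$, and $W^{s,\rho}\subset L^\infty$ for large finite $\rho$.
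- If $n\ge3$, then $v\in L^\infty L^2\cap L^2W^{s,2n/(n-2)}$. The hypothesis on $p$ says that $\frac{1-p}2\ge\frac{n-2}{2n}-\frac sn$. Sobolev's embedding gives (4.3) unless both sides are zero.

The only remaining case is $(n,s,p)=(3,\frac12,1)$. There the embedding $W^{1/2,6}\subset L^\infty$, which is invoked in [10], fails. We replace it by a logarithmic argument of Brezis–Gallouet type [5].

Fix $t<T_{\max}$ and put $\mathcal M=2+\sup_{[0,t]}\|u\|_{L^2}$. In this case $(q,r)=(\frac83,4)$ and $\delta=\frac14$. On any interval $J\subset[0,t]$, Duhamel's formula with (2.1) and (3.3) gives
$$
\|u\|_{L^q(J;L^4)}\le C\mathcal M+C|J|^{1/4}\mathcal M\|u\|_{L^q(J;L^4)}.
$$
So $\|u\|_{L^q(J;L^4)}\lesssim\mathcal M$ when $|J|$ is at most a small multiple of $\mathcal M^{-4}$. Summing over $O(\mathcal M^4)$ such intervals gives $\|u\|^2_{L^2(0,t;L^4)}\lesssim\mathcal M^6$.

Put $\Lambda=\mathcal M^{12}$ and $v_\Lambda=V\Pi_\Lambda d$. Then $\|v-v_\Lambda\|_{L^\infty L^2}\lesssim\Lambda^{-1/2}=\mathcal M^{-6}$. So $v-v_\Lambda$ contributes $O(1)$ to (4.2).

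Let $d_j$ be the part of $\Pi_\Lambda d$ with $2^j\le\omega<2^{j+1}$. We have $\|f\|_{L^\infty}\lesssim\|f\|_{L^6}^{1/2}\|f\|_{W^{1,6}}^{1/2}$, so the endpoint estimate gives $\|Vd_j\|_{L^2L^\infty}\lesssim\|d_j\|_{1/2}$. By Cauchy–Schwarz in $j$,
$$\|v_\Lambda\|_{L^2L^\infty}\lesssim\sqrt{\log\Lambda}.$$
Gronwall's inequality applied to (4.2) now gives
$$\mathcal M^2\le C\exp\big(C\sqrt{\log\mathcal M}\big).$$
This bounds $\mathcal M$ independently of $t$, which contradicts (3.12). ∎
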